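# Pressure-improved divergence-conforming splines with strong no-slip conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Divergence-conforming splines give exactly solenoidal approximations of Stokes flow. If the no-slip condition is built into the velocity space, the discrete divergence vanishes at the corners of a square and along the edges of a cube, and the matching pressure converges with first order only. We determine the order of the inf-sup constant of this pair in every dimension. For maximally smooth splines on quasi-uniform meshes, it is bounded below independently of the mesh size and the degree. A postprocessing restores the full order of the pressure. A variant with the same velocity solution is uniformly stable for arbitrary aspect ratios.

## 1 Introduction

Our subject is the discretization of the stationary Stokes equations by the divergence-conforming (Raviart–Thomas type) splines of isogeometric analysis. The $i$-th velocity component has degree $k$ in $x_i$ and degree $k-1$ in the other variables. The pressure has degree $k-1$ in all variables. If only the normal velocity vanishes on the boundary, the divergence maps the velocity space onto the mean-free pressures [5, 6], so the discrete velocity is solenoidal.

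The no-slip condition disturbs this structure in two ways. a) The divergence of a discrete field vanishes wherever two faces meet. Hence the full pressure space is unstable, and its reduction to the range of the divergence approximates poorly. b) The usual commuting projections no longer prove stability.

Buffa, de Falco and Sangalli [5] met this obstruction in two dimensions and proposed a reduced pressure space based on T-splines. Evans and Hughes [8] avoided it by imposing the tangential condition weakly. Their analysis is for fixed degree, and their pressure estimate is one order below the approximation order of the pressure space. Takacs [17, Sec. 3.2] records that an inf-sup condition is missing under Dirichlet conditions. Related finite elements of fixed low degree were analysed in [2, 13]. To our knowledge, it has remained open whether strong no-slip conditions admit a stable and accurate pressure for splines of general degree and smoothness, in particular in three dimensions.

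We settle this question on a single patch in every dimension $d\ge2$.

- The inf-sup constant has the exact order of an explicit anisotropy ratio $\gamma$ (Theorem 3.1). On quasi-uniform meshes with a common smoothness, $\gamma\simeq1$.
- A modified pressure space retains this stability and has optimal approximation properties (Theorems 3.5 and 3.6). On the cube and for $k\ge3$, the pressure converges with order $k$, one more than the energy estimate gives (Theorem 3.7).
- A variant is stable independently of $\gamma$ (Theorem 4.1).

All degrees $k\ge2$ and all knot multiplicities $m\le k-1$ are covered. The constants are also uniform in $k$ if $m\le\theta k$ for a fixed $\theta<1$, and for $hp$ elements with $m=k-1$. We do not prove uniformity in $k$ in the range between these two regimes.

The pressure modification follows an idea of Bohne, Gräßle and Sauter [4] for the Scott–Vogelius element. They add *critical functions*, which are orthogonal to all discrete divergences, and obtain the coefficients by polynomial extrapolation. Related choices of complements to spurious modes occur in spectral methods [3]. Two changes are needed here. The critical set consists of intersecting edges rather than isolated vertices, which we handle by a tensor-product operator. Moreover, the extrapolation bound in [4] grows exponentially with the degree. We use instead a least-squares fit on an interval whose length is determined by the critical function.

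Section 2 fixes the spaces and lists the univariate tools. Section 3 treats stability, postprocessing and convergence, and Section 4 the anisotropic variant. The univariate tools are proved in the appendix.

## 2 The Stokes problem and its spline discretization

Let $\Omega=(0,1)^d$; mapped domains are discussed in Remark 4.2. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, with a subscript for a subdomain. Further, $P_Y$ is the $L^2$ projection onto $Y$, and $q_{\rm mvz}:=q-\int_\Omega q$. Put $a(\mathbf u,\mathbf v):=(\nabla\mathbf u,\nabla\mathbf v)$.

Given $\mathbf F\in\mathbf H^{-1}(\Omega)$ and subspaces $\mathbf V\subset\mathbf H_0^1(\Omega)$, $M\subset L_0^2(\Omega)$, we seek $(\mathbf u_h,p_M)\in\mathbf V\times M$ with
$$a(\mathbf u_h,\mathbf v)-(\operatorname{div}\mathbf v,p_M)=\mathbf F(\mathbf v),\qquad(\operatorname{div}\mathbf u_h,q)=0\qquad\forall(\mathbf v,q)\in\mathbf V\times M.\tag{2.1}$$
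The exact solution $(\mathbf u,p)$ corresponds to $\mathbf H^1_0\times L^2_0$. The inf-sup constant is
$$\beta(\mathbf V,M):=\inf_{q\in M\setminus\{0\}}\ \sup_{\mathbf v\in\mathbf V\setminus\{0\}}\frac{(\operatorname{div}\mathbf v,q)}{\|\mathbf v\|_{H^1}\|q\|}.$$

Fix $\kappa\ge1$ and $\theta\in[1/2,1)$, and let $k\ge2$.

**Definition 2.1.** A *block* is an interval $I$ divided into elements of maximal length $h_I$ and minimal length at least $h_I/\kappa$. Its interior breakpoints have a common multiplicity $1\le m_I\le\theta k$. For $k=2$ we require at least two elements. Set
$$\mathfrak h_I:=\min\Big\{\frac{h_I}{m_I},\frac{|I|}{2k}\Big\},\qquad\Lambda_I:=k\sum_{i=1}^k\frac1{\min\{|I|,\,h_I\lceil i/m_I\rceil\}}.$$
In each coordinate direction, $(0,1)$ is divided into one or more blocks. Adjacent blocks satisfy $\Lambda_I\le\kappa\Lambda_{I'}$, and their common endpoint has multiplicity $k-1$.

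Every summand is at least $1/(2k\mathfrak h_I)$, so
$$\Lambda_I\ge k/(2\mathfrak h_I)\ge1/\mathfrak h_I.\tag{2.2}$$
One block with $m_I=1$ gives maximal smoothness. One element per block gives $hp$ elements on locally quasi-uniform meshes, including geometric ones. For fixed $k$, the choice $\theta=1-1/k$ admits every multiplicity up to $k-1$.

The symbols $\lesssim,\simeq$ hide constants depending only on $d,\kappa,\theta$. A subscript indicates a further dependence.

For $r\in\{k-2,k-1,k\}$, let $S_r$ consist of the piecewise polynomials of degree at most $r$ that are $C^{r-m}$ at breakpoints of multiplicity $m$. Thus $S_k\subset H^2(0,1)$ and $S_r'=S_{r-1}$. Put $S^\circ:=S_{k-1}\cap H^1_0(0,1)$. These spaces may differ between directions, which we suppress in the notation.

Let $\mathfrak h$ be the maximum of all $\mathfrak h_I$. In direction $i$, let $\Lambda_i$ be the maximum of $\Lambda_I$ over all blocks, and $\lambda_i$ its minimum over the first and the last block. Define
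$$\gamma:=\min_{i\ne j}\lambda_i/\Lambda_j\le1 .$$
Then $\gamma\simeq1$ for one block per direction with equal multiplicities and comparable mesh sizes. The same holds for $hp$ meshes graded towards all faces down to a common width.

The following facts are proved in Appendix A.

**Proposition 2.2.** *Let $I$ be a block.*

*(a) There are linear maps $\mathcal R:H^1(I)\to S_{k-1}|_I$ and $\mathcal H:H^2(I)\to S_k|_I$. At both ends of $I$, the first preserves values and the second preserves values and slopes. They satisfy*
$$\|(f-\mathcal Rf)^{(j)}\|_I\lesssim_s\mathfrak h_I^{s-j}\|f^{(s)}\|_I\qquad(0\le j\le1\le s\le k),$$
$$\|(f-\mathcal Hf)^{(j)}\|_I\lesssim_s\mathfrak h_I^{s-j}\|f^{(s)}\|_I\qquad(0\le j\le2\le s\le k+1).$$
*Moreover $(\mathcal Rf)'=P_{S_{k-2}}f'$, and $(\mathcal Hf)'=\mathcal Rf'$ if $k\ge3$.*

*(b) Every $q\in S_{k-1}\cup S_k$ satisfies $\|q'\|_I\lesssim\Lambda_I\|q\|_I$.*

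*(c) Let $1/\Lambda_I\le t\le\mathfrak h_I$ and $\alpha_0,\alpha_1\in\mathbb R$. There is $E\in S_k|_I$ with value $\alpha_0$ and slope $\alpha_1$ at a prescribed end of $I$, with zero value and slope at the other end, and with*
$$t^j\|E^{(j)}\|_I\lesssim t^{1/2}(|\alpha_0|+t|\alpha_1|)\qquad(j=0,1,2).$$

*(d) There is a projection $\Pi:L^2(0,1)\to S_k\cap H_0^2(0,1)$ whose norms on $L^2$, $H_0^1$ and $H^2_0$ are $\lesssim1$.*

On $(0,1)$ we apply $\mathcal R$ and $\mathcal H$ block by block. The trace inequality and (b) give, at an endpoint $a$ of $I$,
$$|q(a)|\lesssim\Lambda_I^{1/2}\|q\|_I\qquad\forall q\in S_{k-1}.\tag{2.3}$$
For $a\in\{0,1\}$ let $I_a$ be the block adjacent to $a$. Part (c) and extension by zero provide $E_a\in S_k\cap H^1_0$ with
$$E_a'(a)=1,\quad E_a'(1-a)=0,\quad\|E_a\|\lesssim\Lambda_{I_a}^{-3/2},\quad\|E_a'\|\lesssim\Lambda_{I_a}^{-1/2}.\tag{2.4}$$

## 3 The pressure-improved no-slip element

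### 3.1 The no-slip element

Let $\mathbf V$ consist of all $\mathbf v\in\mathbf H^1_0(\Omega)$ such that $v_i$ is a tensor-product spline with factor $S_k$ in direction $i$ and $S_{k-1}$ in the other directions. Set
$$Q:=\bigotimes_{l=1}^dS_{k-1},\qquad Z:=\{q\in Q:\ q=0\text{ on all faces of codimension }2\},\qquad M:=Z\cap L_0^2 .$$
On a face $x_l=a$ we have $\partial_iv_i=0$ for every $i\ne l$. Therefore $\operatorname{div}\mathbf V\subset M$.

**Theorem 3.1.** *We have $\operatorname{div}\mathbf V=M$ and $\beta(\mathbf V,M)\simeq\gamma$.*

The proof uses the subspaces
$$\mathbf V^\circ:=\{\mathbf v\in\mathbf V:\operatorname{div}\mathbf v=0\text{ on }\partial\Omega\},\qquad Z^\circ:=\bigotimes_{l=1}^d S^\circ,\qquad M^\circ:=Z^\circ\cap L^2_0 .$$
For $\mathbf v\in\mathbf V^\circ$, the component $v_i$ has the factor $S_k\cap H_0^2$ in direction $i$ and $S^\circ$ in the others.

**Lemma 3.2.** *There is a projection $\boldsymbol\Pi:\mathbf H_0^1\to\mathbf V^\circ$ of norm $\lesssim1$ such that $\operatorname{div}\boldsymbol\Pi\mathbf w=\operatorname{div}\mathbf w$ whenever $\operatorname{div}\mathbf w\in M^\circ$. Every solenoidal $\mathbf w\in\mathbf H^{s+1}\cap\mathbf H_0^1$ with integer $1\le s\le k-1$ satisfies*
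$$\|\nabla(\mathbf w-\boldsymbol\Pi\mathbf w)\|\lesssim_s\mathfrak h^s\|\mathbf w\|_{H^{s+1}}.$$

*Proof.* The function $\phi:=(\mathcal H(3x^2-2x^3))'\in S^\circ$ has integral one and $\|\phi\|_{H^1}\lesssim1$. With $\bar f:=\int_0^1f$, put
$$\widetilde\Pi f:=\bar f\phi+\Big(\Pi\int_0^x(f-\bar f\phi)\Big)'.$$
By Proposition 2.2(d), this is a projection onto $S^\circ$ that is bounded on $L^2$ and $H_0^1$. It satisfies $\widetilde\Pi f'=(\Pi f)'$ for $f\in H_0^1$.

As in [6], define $(\boldsymbol\Pi\mathbf w)_i$ by applying $\Pi$ to $w_i$ in direction $i$ and $\widetilde\Pi$ in the other directions. Then $\boldsymbol\Pi$ is bounded and $\operatorname{div}\boldsymbol\Pi\mathbf w=(\bigotimes\widetilde\Pi)\operatorname{div}\mathbf w$. This proves the first assertion.

Comparison with $\mathcal Rf$ and $\mathcal Hf$ shows, for $0\le j\le1\le\sigma\le k$, that
$$\|(f-\widetilde\Pi f)^{(j)}\|\lesssim_\sigma\mathfrak h^{\sigma-j}\|f^{(\sigma)}\|\qquad(f\in H^\sigma\cap H_0^1).$$
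The same holds for $\Pi$ if $f\in H^\sigma\cap H_0^{\min\{\sigma,2\}}$; here the case $\sigma=1$, $j=0$ follows by interpolation between $\sigma=0$ and $\sigma=2$.

Let $\Pi_l$ denote the factor applied to $w_i$ in direction $l$. Boundedness of the factors gives
$$\|\partial_j(\mathbf w-\boldsymbol\Pi\mathbf w)_i\|\lesssim\|\partial_j(w_i-\Pi_jw_i)\|+\sum_{l\ne j}\|(\mathrm{Id}-\Pi_l)\partial_jw_i\|.$$
Since $\mathbf w$ is solenoidal, $\partial_iw_i=0$ for $x_i\in\{0,1\}$. Hence all required boundary conditions hold, and the univariate estimates apply with $\sigma=s+1$ and $\sigma=s$, respectively. ∎

*Proof of Theorem 3.1.* **Step 1: pressures vanishing on the boundary.** For $q\in M^\circ$ there is $\mathbf w\in\mathbf H_0^1$ with $\operatorname{div}\mathbf w=q$ and $\|\mathbf w\|_{H^1}\lesssim\|q\|$, see [9, Ch. I, §2]. By Lemma 3.2, $\boldsymbol\Pi\mathbf w\in\mathbf V^\circ$ has the same properties.

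**Step 2: the lower bound.** For $q\in M$ put
$$v_i:=\sum_{a\in\{0,1\}}E_a(x_i)\,q|_{x_i=a}.$$
Each trace of $q$ vanishes on the boundary of its face, so $\mathbf v\in\mathbf V$. On the face $x_i=a$ we have $\operatorname{div}\mathbf v=\partial_iv_i=q$. Thus $q-\operatorname{div}\mathbf v\in M^\circ$.

By (2.3) and (2.4), $\|\partial_iv_i\|\lesssim\|q\|$ and $\|v_i\|\lesssim\lambda_i^{-1}\|q\|$. For $j\neq i$, Proposition 2.2(b) gives $\|\partial_jv_i\|\lesssim\Lambda_j\lambda_i^{-1}\|q\|$. Adding the field of Step 1 for $q-\operatorname{div}\mathbf v$, we obtain a preimage of $q$ of norm $\lesssim\gamma^{-1}\|q\|$.

**Step 3: the upper bound.** Choose $i\ne j$ with $\gamma=\lambda_i/\Lambda_j$, and $a$ with $\Lambda_{I_a}=\lambda_i$ in direction $i$. In direction $j$, take a block $I$ with $\Lambda_I=\Lambda_j$. Let $E$ be given by Proposition 2.2(c) with $t=1/\Lambda_j$, $\alpha_0=1$, $\alpha_1=0$. Then
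$$1\le2\|E\|\|E'\|,\qquad\|E'\|^2\le\|E\|\|E''\|,\qquad\|E\|^2\lesssim t.$$
So $g:=E'$, extended by zero, lies in $S^\circ$ and satisfies $\|g'\|\gtrsim\Lambda_j\|g\|$.

The function $q:=E_a'(x_i)g(x_j)\prod_{l\ne i,j}\phi(x_l)$ belongs to $M$, and $\|q\|\lesssim\lambda_i^{-1/2}\|g\|$. It has a preimage $\mathbf v\in\mathbf V$ with $\|\mathbf v\|_{H^1}\le\|q\|/\beta(\mathbf V,M)$. On the face $x_i=a$ we have $\partial_i\partial_jv_i=g'\prod_l\phi$. Hence (2.3) and Proposition 2.2(b) yield
$$\Lambda_j\|g\|\lesssim\|g'\|\lesssim\lambda_i^{3/2}\|\partial_jv_i\|\lesssim\lambda_i\|g\|/\beta(\mathbf V,M).\qquad∎$$

**Remark 3.3.** Let $p=x_1-\frac12$. For every $q\in M$ we have $p-q=-\frac12$ on $\{x_1=x_2=0\}$. Two applications of (2.3) give $\|p-q\|\gtrsim(\Lambda_1\Lambda_2)^{-1/2}$. For fixed $k$ and a quasi-uniform mesh, $M$ therefore approximates even this linear pressure with at most first order.

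### 3.2 A postprocessing of the pressure

Fix a direction and let $\mathcal B$ be the orthogonal complement of $S^\circ$ in $S_{k-1}$. The *critical functions* are the elements $b_0,b_1\in\mathcal B$ with $b_a(a)=1$ and $b_a(1-a)=0$. They form a basis of $\mathcal B$, and
$$P_{\mathcal B}q=q(0)b_0+q(1)b_1\qquad\forall q\in S_{k-1}.$$
Each $b_a$ has minimal norm among splines with its boundary values. By (2.2) and (2.4),
$$\|b_a\|^2\le\|E_a'\|^2\lesssim\mathfrak h/k.\tag{3.1}$$

**Definition 3.4.** For $a\in\{0,1\}$ put
$$n_a:=\min\Big\{k,\Big\lfloor\frac1{4\|b_a\|}\Big\rfloor\Big\},\qquad L_a:=\min\{1,16k^2\|b_a\|^2\}.$$
Let $U_a\subset(0,1)$ be the interval of length $L_a$ adjacent to $a$. Define $J_a(f)$ as the value at $a$ of the best $L^2(U_a)$ approximation of $f$ by polynomials of degree less than $n_a$, with $J_a:=0$ if $n_a=0$.

Expansion in Legendre polynomials shows that $J_a$ has norm $n_aL_a^{-1/2}$. In both cases $L_a<1$ and $L_a=1$, this gives
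$$\|b_a\|\,|J_a(f)|\le\tfrac14\|f\|_{U_a}.\tag{3.2}$$
Hence $\mathcal Jf:=J_0(f)b_0+J_1(f)b_1$ has norm at most $\frac12$. On $Q$ define
$$\mathcal G:=\bigotimes_{l=1}^d(\mathrm{Id}-\mathcal J_l),\qquad\|\mathcal G\|\le(3/2)^d,\qquad\|\mathcal G^{-1}\|\le2^d.$$

Put $\mu_a(q):=q(a)-J_a(q)$, which is the value of $q-\mathcal Jq$ at $a$. The space $\mathcal G^{-1}Z$ consists of those $q\in Q$ annihilated by every product $\mu_a\otimes\mu_{a'}$ acting in two different directions. Thus each side condition defining $Z$ is replaced by one that compares a boundary value with a polynomial fit.

The orthogonal complement of $Z$ in $Q$ is spanned by the tensor products with at least two factors in $\mathcal B$. Since $(\mathrm{Id}-\mathcal J)\mathcal B=\mathcal B$, the operator $\mathcal G$ maps this complement onto itself. Consequently
$$T:=\mathcal G^{-1}P_Z\,\mathcal G\,P_Q$$
is a projection of $L^2(\Omega)$ onto $\mathcal G^{-1}Z$ with kernel $Z^\perp$ and norm at most $3^d$. We define
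$$\mathcal Eq:=(Tq)_{\rm mvz}\quad(q\in M),\qquad M^{\rm mod}:=\mathcal EM.$$
The difference $\mathcal Eq-q$ is the sum of a constant and an element of $Z^\perp$. Therefore
$$P_M\mathcal Eq=q,\qquad\|q\|\le\|\mathcal Eq\|\le3^d\|q\|\qquad\forall q\in M.\tag{3.3}$$

**Theorem 3.5.** *We have $\beta(\mathbf V,M^{\rm mod})\simeq\gamma$. If $(\mathbf u_h,p_M)$ solves (2.1) in $(\mathbf V,M)$, then the solution in $(\mathbf V,M^{\rm mod})$ is $(\mathbf u_h,p^*)$ with $p^*:=\mathcal Ep_M$. The velocity $\mathbf u_h$ is solenoidal, and*
$$\|\nabla(\mathbf u-\mathbf u_h)\|\lesssim\gamma^{-1}\inf_{\mathbf v\in\mathbf V}\|\nabla(\mathbf u-\mathbf v)\|,$$
$$\|p-p^*\|\lesssim\gamma^{-1}\sup_{\mathbf v\in\mathbf V\setminus\{0\}}\frac{a(\mathbf u-\mathbf u_h,\mathbf v)}{\|\mathbf v\|_{H^1}}+\inf_{q\in M^{\rm mod}}\|p-q\|.\tag{3.4}$$

*Proof.* Since $\operatorname{div}\mathbf V=M$, (3.3) gives $(\operatorname{div}\mathbf v,\mathcal Eq)=(\operatorname{div}\mathbf v,q)$ for $\mathbf v\in\mathbf V$ and $q\in M$. Together with Theorem 3.1, this proves the first two statements and $\operatorname{div}\mathbf u_h=0$.

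Thus $\mathbf u_h$ is the best approximation of $\mathbf u$ by solenoidal fields in $\mathbf V$. Any $\mathbf v\in\mathbf V$ becomes solenoidal after subtracting a preimage of $\operatorname{div}\mathbf v=\operatorname{div}(\mathbf v-\mathbf u)$. Theorem 3.1 then gives the velocity estimate.

For $\mathbf v\in\mathbf V$ we have $(\operatorname{div}\mathbf v,P_Mp-p_M)=a(\mathbf u-\mathbf u_h,\mathbf v)$. So $\|P_Mp-p_M\|$ is controlled by the first term in (3.4). By (3.3), $\mathcal EP_M$ is a bounded projection onto $M^{\rm mod}$. The splitting $p-p^*=(p-\mathcal EP_Mp)+\mathcal E(P_Mp-p_M)$ completes the proof. ∎

### 3.3 The approximation property of $M^{\rm mod}$

**Theorem 3.6.** *For integer $1\le s\le k$ and $p\in H^s(\Omega)\cap L^2_0(\Omega)$,*
$$\inf_{q\in M^{\rm mod}}\|p-q\|\lesssim_s\mathfrak h^s\|p\|_{H^s}.$$

*Proof.* **Step 1: one variable.** The operator $T_1:=(\mathrm{Id}-\mathcal J)^{-1}P_{S^\circ}$ has norm at most $2$. We claim that
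$$\|f-T_1f\|\lesssim_s\mathfrak h^s\|f\|_{H^s(0,1)}.\tag{3.5}$$

If $n_a=k$, then $L_a/n_a\le16k\|b_a\|^2\lesssim\mathfrak h$ by (3.1). If $n_a<k$, then $4k\|b_a\|>1$, and
$$\frac1{n_a+1}\le4\|b_a\|\le16k\|b_a\|^2\lesssim\mathfrak h .$$
So if some $n_a<s$, then $\mathfrak h\gtrsim1/s$ and (3.5) is trivial. Otherwise $n_a\ge s$ and $L_a/n_a\lesssim\mathfrak h$ for both $a$.

For $g:=\mathcal Rf$ we have
$$g-T_1g=(\mathrm{Id}-\mathcal J)^{-1}\big(\mu_0(g)b_0+\mu_1(g)b_1\big).$$
There is a polynomial $\pi$ of degree less than $n_a$ with $\pi(a)=f(a)=g(a)$ and
$$\|f-\pi\|_{U_a}\lesssim_s(L_a/n_a)^s\|f^{(s)}\|.$$
Indeed, take $\pi=f(a)$ if $n_a=1$, and otherwise apply Proposition 2.2(a), whose construction of $\mathcal R$ also works on the single element $U_a$. Since $J_a(\pi)=\pi(a)$, we get $\mu_a(g)=J_a(\pi-g)$. By (3.2),
$$\|b_a\||\mu_a(g)|\le\tfrac14\|\pi-g\|_{U_a}\lesssim_s\mathfrak h^s\|f^{(s)}\|.$$
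Now $f-T_1f=(\mathrm{Id}-T_1)(f-g)+(g-T_1g)$ proves (3.5).

**Step 2: several variables.** Let $T^\circ:=\bigotimes_lT_l$, where $T_l$ is the operator of Step 1 in direction $l$. Its range $\mathcal G^{-1}Z^\circ$ is contained in the range of $T$. Telescoping and (3.5) give
$$\|f-Tf\|\lesssim\|f-T^\circ f\|\lesssim_s\mathfrak h^s\|f\|_{H^s(\Omega)}.$$

**Step 3: the mean value.** Testing with $\prod_l\phi(x_l)\in Z^\circ$ shows that $\|P_Z1\|\gtrsim1$. Put $c:=(P_Zp,1)/\|P_Z1\|^2$ and $q:=P_Z(p-c)$. Then $|c|\lesssim\|p\|$ and $q\in M$. Since $TP_Z=T$,
$$p-\mathcal Eq=\big((\mathrm{Id}-T)(p-c)\big)_{\rm mvz},$$
and Step 2 applies. ∎

### 3.4 Recovery of optimal rates

**Theorem 3.7.** *For integer $1\le s\le k-1$ and a solution with the indicated regularity,*
$$\|\nabla(\mathbf u-\mathbf u_h)\|\lesssim_s\mathfrak h^s\|\mathbf u\|_{H^{s+1}},\qquad\|p-p^*\|\lesssim_s\mathfrak h^s\big(\gamma^{-1}\|\mathbf u\|_{H^{s+1}}+\|p\|_{H^s}\big).\tag{3.6}$$
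*If $k\ge3$, then also*
$$\|p-p^*\|\lesssim_k\mathfrak h^k\big(\gamma^{-1}\|\mathbf u\|_{H^{\max\{k,d\}+1}}+\|p\|_{H^k}\big).\tag{3.7}$$

*Proof.* The field $\boldsymbol\Pi\mathbf u$ is solenoidal, so Lemma 3.2 gives the velocity estimate. The pressure estimate in (3.6) follows from (3.4) and Theorem 3.6.

For (3.7) we use a tensor-product supercloseness argument in the spirit of [7]. Define $\widetilde u_i$ by applying $\mathcal H$ to $u_i$ in direction $i$ and $\mathcal R$ in the other directions. Then $\widetilde{\mathbf u}\in\mathbf V$ and $\operatorname{div}\widetilde{\mathbf u}=(\bigotimes\mathcal R)\operatorname{div}\mathbf u=0$. Let $D_l$ be the identity minus the operator used in direction $l$, so that
$$u_i-\widetilde u_i=\sum_{\emptyset\ne A\subset\{1,\dots,d\}}(-1)^{|A|+1}\prod_{l\in A}D_l\,u_i .$$
Apply $\partial_j$ to one summand and test with $\partial_jv_i$, where $\mathbf v\in\mathbf V$.

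If $j\in A$ and $j\ne i$, the result is zero. Indeed, $\partial_jD_j=(\mathrm{Id}-P_{S_{k-2}})\partial_j$, and $\partial_jv_i$ lies in $S_{k-2}$ as a function of $x_j$.

In all other cases the derivative moves onto $u_i$; for $j=i\in A$ this uses $\partial_i\mathcal H=\mathcal R\partial_i$. The remaining error operators need at most $d$ derivatives in total, namely one for each $\mathcal R$ and two for $\mathcal H$. Each of them can use up to $k$ derivatives. Proposition 2.2(a), applied with between $k$ and $\max\{k,d\}$ derivatives in total, gives
$$|a(\mathbf u-\widetilde{\mathbf u},\mathbf v)|\le\varepsilon\|\nabla\mathbf v\|,\qquad\varepsilon\lesssim_k\mathfrak h^k\|\mathbf u\|_{H^{\max\{k,d\}+1}}.$$
Galerkin orthogonality for the solenoidal field $\mathbf v=\mathbf u_h-\widetilde{\mathbf u}$ yields $\|\nabla(\mathbf u_h-\widetilde{\mathbf u})\|\le\varepsilon$. Hence the supremum in (3.4) is at most $2\varepsilon$, and Theorem 3.6 finishes the proof. ∎

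## 4 Pressure improvement on anisotropic meshes

By Theorem 3.1, the pair $(\mathbf V,M)$ degenerates when boundary elements are much longer in the normal direction than in a tangential one. The remedy is to impose the side conditions on the whole boundary and to repair them in the same way. Put
$$M^{\circ,\rm mod}:=\{(T^\circ q)_{\rm mvz}:q\in M^\circ\}.$$

**Theorem 4.1.** *We have $\beta(\mathbf V^\circ,M^{\circ,\rm mod})\gtrsim1$. The solution of (2.1) in this pair is $(\mathbf u_h,p^\circ)$, with the same velocity as before and*
$$p^\circ=(T^\circ P_{M^\circ}p_M)_{\rm mvz}.$$
*The estimates (3.6) and (3.7) hold for $p^\circ$ with $\gamma$ replaced by $1$.*

*Proof.* Step 1 of the proof of Theorem 3.1 gives $\operatorname{div}\mathbf V^\circ=M^\circ$ and $\beta(\mathbf V^\circ,M^\circ)\gtrsim1$. Every solenoidal field of $\mathbf V$ lies in $\mathbf V^\circ$. Hence $(\mathbf u_h,P_{M^\circ}p_M)$ solves (2.1) in $(\mathbf V^\circ,M^\circ)$.

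Since $P_{S^\circ}\mathcal J=0$, the operator $T^\circ$ is a bounded projection with kernel $(Z^\circ)^\perp$. So (3.3) holds with $M^\circ,T^\circ$ in place of $M,T$. The proofs of Theorems 3.5 and 3.6 now apply to $\mathbf V^\circ,Z^\circ,M^\circ,T^\circ$. The supremum in (3.4) is taken over a smaller space, so the bounds in the proof of Theorem 3.7 remain valid. ∎

**Remark 4.2.** Let $\Phi$ be an orientation-preserving $C^{1,1}$ diffeomorphism of the closed cube onto the closure of a physical domain. Map velocities by the Piola transform and pressures, modulo constants, by composition. This preserves the no-slip condition and the form $(\operatorname{div}\mathbf v,q)$, and replaces $a$ by another symmetric, bounded and coercive form. Only the proof of (3.7) used the particular form of $a$. All other results therefore hold on the physical domain, with norms of the pulled-back solution and constants that also depend on $\Phi$.

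## Appendix A. Univariate estimates

This appendix proves Proposition 2.2. Parts (b) and (c) are modelled on Newman's inequality for Müntz polynomials [14]. For other boundary liftings of splines, see [10].

Until the final proof we work on one block, scaled to $(0,1)$, and drop the index $I$. Put $\ell:=k\mathfrak h=\min\{\frac12,kh/m\}$. Let $\tau_1\le\tau_2\le\dots$ list the interior breakpoints with multiplicity, continued by $\tau_i=1$. Then
$$\tau_i\simeq\min\{1,h\lceil i/m\rceil\},\qquad\tau_{i+1}\lesssim\tau_i,\qquad\Lambda\simeq k\sum_{i\le k}\tau_i^{-1}.\tag{A.1}$$

### A.1 Approximation and inverse estimates

*Proof of Proposition 2.2(a).* By [15, Thm. 2 and Rem. 3], the $L^2$ projection onto splines of degree $r$ and smoothness $C^{r-m}$ has error at most $(eh/(4m))^s\|f^{(s)}\|$ for $s\le r+1$. Apply this to the given partition and to the trivial one with $m=r+1$. For $P:=P_{S_{k-2}}$ we obtain
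$$\|f-Pf\|\le(3\mathfrak h)^s\|f^{(s)}\|\qquad(s\le k-1).$$

Define $\mathcal Rf:=f(0)+\int_0^xPf'$ and, for $k\ge3$, $\mathcal Hf:=f(0)+\int_0^x\mathcal Rf'$. The data at $1$ are preserved because $P$ reproduces constants and, for $k\ge3$, linear functions. The estimates for the highest derivatives are immediate.

For the lower derivatives, test the error with a function $\psi$ and integrate by parts once or twice. Then subtract $P\Psi$ from the resulting primitive $\Psi$ of $\psi$. This gains the factor $3\mathfrak h$ or $(3\mathfrak h)^2$.

For $k=2$, group the elements in twos or threes. On each group, let $\mathcal Hf$ be the $C^1$ piecewise quadratic Hermite interpolant with one interior breakpoint, and use the Bramble–Hilbert lemma. ∎

**Lemma A.1.** *Let $0<L\le1$ and $\rho_L(x):=\min\{x,L-x,\ell\}$. For $q\in S_{k-1}\cup S_k$ and $\nu\in\{0,1\}$,*
$$\|\rho_L^{\nu+1}q'\|_{(0,L)}\lesssim k\|\rho_L^\nu q\|_{(0,L)}.$$

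*Proof.* Put $\epsilon:=(1-\theta)/(2\kappa)$ and $n:=\lfloor(1+\theta)k/2\rfloor$. An interval of length at most $\epsilon\ell$ contains at most $m(1+\kappa\epsilon\ell/h)\le(1+\theta)k/2$ knots, hence at most $n$. Scale such an interval to $(-2,2)$. Put $j:=k-n\ge(1-\theta)k/2$, so that $q\in H^j(-2,2)$.

Expand $q$ in the B-splines whose remaining knots are $\pm2$. A B-spline of degree at least $n-1$ has a knot at $2$ or $-2$. If it does not vanish on $(-1,1)$, its support therefore has length at least $1$.

The coefficient of a B-spline $B$ of degree $r$ is at most $(2r+3)9^r|\operatorname{supp}B|^{-1/2}\|q\|_{(-2,2)}$ in modulus [16, Thm. 4.41]. The differentiation formula for B-splines gives $|B^{(j)}|\le(2k)^j$ on $(-1,1)$. Since $j\gtrsim k$, there is $C_1\simeq1$, $C_1\geq 1$, with
$$\|q^{(j)}\|_{(-1,1)}\le(C_1k)^j\|q\|_{(-2,2)}.$$

Let $c_i$ be the coefficients of $q$ in the orthonormal Legendre basis on $(-1,1)$. Then
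$$\sum_{i\ge j}\frac{(i+j)!}{(i-j)!}c_i^2=\int_{-1}^1(1-x^2)^j|q^{(j)}|^2,$$
and the factorial quotient is at least $(i/2)^{2j}$ for $i\ge2j$. Splitting at $N:=2C_1k$ gives
$$\int_{-1}^1(1-x^2)|q'|^2=\sum_ii(i+1)c_i^2\le2N^2\Big(\|q\|_{(-1,1)}^2+(2/N)^{2j}\|q^{(j)}\|_{(-1,1)}^2\Big)\le4N^2\|q\|^2_{(-2,2)}.$$
Thus $\|q'\|_{(-1/2,1/2)}\lesssim k\|q\|_{(-2,2)}$.

Apply this to intervals centred at $x$ of length $\epsilon\rho_L(x)$, on which $\rho_L\simeq\rho_L(x)$. Summation over a covering with bounded overlap proves the lemma. ∎

For $r\ge0$ define on $L^2(0,1)$ the operator
$$X_rg:=xg+(r+1)\int_x^1g.$$
With functions extended by zero to $(0,\infty)$, direct calculation gives
$$(X_rg,g)=\int_0^1xg^2+\frac{r+1}2\Big(\int_0^1g\Big)^2\ge0,\qquad(X_rg)'=xg'-rg,\qquad(X_rg)^{(r+1)}=xg^{(r+1)},\tag{A.2}$$
where derivatives are distributional on $(0,\infty)$.

Let $Y_L$ be the space of restrictions of $S_r$ to $(0,L)$, extended by zero, and regard $L$ as a knot of multiplicity $r+1$. Differentiation $r+1$ times maps $Y_L$ bijectively onto the span of the Dirac derivatives $\delta_\tau^{(i)}$, where $\tau$ is a knot and $i$ is less than its multiplicity. Multiplication by $x$ is triangular in this basis. Hence **$X_r$ maps $Y_L$ onto itself, and its eigenvalues there are the knots**.

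*Proof of Proposition 2.2(b).* Let $r\in\{k-1,k\}$, $L:=2\ell$, and let $\mathcal A$ be the inverse of $X_r$ on $Y_L$. It has real eigenvalues, so it is triangular in some orthonormal basis. By (A.2), $\mathcal A+\mathcal A^*$ is positive semidefinite. In terms of the Frobenius norm,
$$\|\mathcal A\|\le\|\mathcal A\|_F\le\|\mathcal A+\mathcal A^*\|_F\le2\operatorname{tr}\mathcal A=2\sum_{\tau_i<L}\frac1{\tau_i}+\frac{2(r+1)}L\lesssim\frac\Lambda k .$$
The last step uses (2.2), (A.1), and the fact that at most $2\kappa k$ knots lie below $L$.

For $g:=\mathcal A(q|_{(0,L)})$ we have $q'=xg'-rg$ on $(0,L)$. Lemma A.1 gives $\|q'\|_{(0,\ell)}\lesssim k\|g\|\lesssim\Lambda\|q\|$. The interval $(1-\ell,1)$ is symmetric. On $(\ell,1-\ell)$, Lemma A.1 with $L=1$ gives the factor $k/\ell\le\Lambda$. ∎

### A.2 Boundary liftings

Let $G$ be a real rational function with $G(\infty)=0$ whose poles are positive and of order at most $r+1$. It is a linear combination of functions $(1-z/\tau)^{-1}$ and their $\tau$-derivatives. Let $E_r[G]$ be the same combination of the functions $(1-x/\tau)_+^r$ on $x>0$.

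This is a spline of degree $r$ whose knots are the poles of $G$, with the same multiplicities. It satisfies $E_r[G](0)=G(0)$. If the poles have order at most $r$, then
$$E_r[G]'=-r\,E_{r-1}\big[(G-G(0))/z\big].\tag{A.3}$$

The next identity is a form of Plancherel's formula for Cauchy wavelets. Put
$$\omega_r:=\int_0^\pi\sin^{2r+1}\vartheta\,d\vartheta=\frac{2^{2r+1}r!^2}{(2r+1)!}\simeq(r+1)^{-1/2}.$$

**Lemma A.2.** *We have*
$$\|E_r[G]\|^2_{(0,\infty)}=\frac{\omega_r}{2\pi^2}\int_0^{2\pi}\!\!\int_0^\infty|G(\varrho e^{i\vartheta})|^2\,|\sin\vartheta|^{2r+1}\,d\varrho\,d\vartheta .$$

*Proof.* For $E:=E_r[G]$ and non-real $z$,
$$F(z):=\int_0^\infty\frac{E(x)}{(z-x)^{r+2}}\,dx=-\frac{G(z)}{(r+1)z^{r+1}}.$$
For $G=(1-z/\tau)^{-1}$ this follows by the substitution $(\tau-x)/(z-x)$, and in general by differentiation in $\tau$. Plancherel's theorem gives
$$\int_{\mathbb R}|F(x+iy)|^2dx=\frac{2\pi}{(r+1)!^2}\int_{\xi y>0}|\xi|^{2r+2}e^{-2\xi y}|\widehat E(\xi)|^2d\xi .$$
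Integration against $|y|^{2r+1}dy$ turns the right-hand side into $2\pi^2(r+1)^{-2}\omega_r^{-1}\|E\|^2$. Polar coordinates on the left give the claim. ∎

*Proof of Proposition 2.2(c).* By symmetry we prescribe the data at $0$. For $k\le3$ we have $t\simeq h$, and a combination of the first two B-splines suffices.

Let $k\ge4$, $n:=\lfloor k/4\rfloor$ and $\delta:=kt\in[k/\Lambda,\ell]$. By (A.1), the sums $\sigma_\nu:=\sum_{i=\nu}^n\tau_{2i-1}^{-1}$ satisfy
$$\sigma_1\simeq\Lambda/k,\qquad\sigma_n\simeq1/\ell,\qquad\sigma_\nu\simeq\sigma_{\nu+1}.$$
Choose $\nu$ with $\sigma_\nu\simeq1/\delta$. For $e\in\{0,1\}$ put
$$B_e(z):=\prod_{i=\nu}^n(1-z/\tau_{2i-e})^{-1},\qquad g_e(z):=\frac{B_e(z)-1}{zB_e'(0)}.$$
Then $B_e'(0)\simeq1/\delta$ and $g_e(0)=1$. We have $|B_e(z)|\le2$ for $|z|B_e'(0)\le\frac12$. We also have $|1-z/\tau|\ge|\sin\vartheta|$ for $z=\varrho e^{i\vartheta}$ and $\tau>0$.

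By the maximum principle, there is $c\simeq1$ such that both $G=g_0$ and $G=zg_0g_1/\delta$ satisfy
$$|G(z)|\lesssim1\quad(|z|\le c\delta),\qquad|G(z)|\lesssim\frac\delta{|z|}|\sin\vartheta|^{-2n}\quad(|z|\ge c\delta).$$
These bounds persist under $G\mapsto\delta(G-G(0))/z$.

Each $\tau_i$ is used at most once, and all poles have order at most $2n\le k-2$. Thus $E:=E_k[G]$ belongs to $S_k$ and has zero value and slope at $1$. Lemma A.2 and (A.3) give, for $j\le2$,
$$\|E^{(j)}\|^2\lesssim(k/\delta)^{2j}\,\omega_{k-j}\,\omega_{k-j-2n}\,\delta\lesssim t^{1-2j}.$$
The first choice of $G$ has $E(0)=1$ and $|E'(0)|\lesssim1/t$. The second has $E(0)=0$ and $E'(0)=-1/t$. A linear combination of the two has the required properties. ∎

### A.3 A projection bounded in two norms

**Lemma A.3.** *Let $u\in H^2(0,1)$, $v\in S_k$ and $t\ge1/\Lambda$. Put $\mathcal K:=\|u-v\|+t^2\|u''\|$. There is $w\in S_k$ with the same values and slopes as $u$ at both ends and with $\|u-w\|+t^2\|w''\|\lesssim\mathcal K$.*

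*Proof.* For $t\ge\mathfrak h$ take $w=\mathcal Hu$. Let $t<\mathfrak h$ and $\delta:=kt$. After subtracting $\mathcal Hu$ from $u$ and $v$, we may assume that $u\in H_0^2$ and $\|u\|\lesssim\mathfrak h^2\|u''\|$.

Call $f\in S_k$ *close* if $\|u-f\|\lesssim\mathcal K$. By Lemma A.1, a close $f$ satisfies
$$t^2\|f''\|_{(\ell,1-\ell)}\lesssim(t/\mathfrak h)^2\|f\|\lesssim\mathcal K.\tag{A.4}$$

**Step 1: a smoother that preserves splines.** By (A.2), $R_r:=X_r(X_r+\delta)^{-1}$ is a contraction on $L^2(0,1)$. Both $R_k$ and $(X_k+\delta)^{-1}$ preserve $S_k$.

Let $r\ge1$ and $f\in H^1$ with $f(1)=0$, and put $g:=(X_r+\delta)^{-1}f$. Then $g\in H^1$, $g(1)=0$ and $(X_rg)'=xg'-rg=X_{r-1}g'$. Consequently
$$(R_rf)(1)=0,\qquad(R_rf)'=R_{r-1}f'.\tag{A.5}$$
Since $(rg-xg',g)=(r+\frac12)\|g\|^2$, we obtain
$$\|f-R_rf\|=\delta\|g\|\le\frac{\delta}{r+1/2}\|f'\|.$$
Two applications give $\|(\mathrm{Id}-R_k)^2u\|\le2t^2\|u''\|$.

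Put $\Psi_r:=R_r^2(3-2R_r)$. Then $\|\Psi_r\|\le5$ and $\mathrm{Id}-\Psi_r=(\mathrm{Id}+2R_r)(\mathrm{Id}-R_r)^2$. Hence $\Psi_kf$ is close whenever $f$ is close. Moreover, $\Psi_kf=X_k^2g$ for
$$g:=\delta^{-2}(3-2R_k)(\mathrm{Id}-R_k)^2f\in S_k,\qquad\|g\|\lesssim\delta^{-2}\mathcal K.$$
We have $(X_k^2g)''=x^2g''-2(k-1)xg'+k(k-1)g$ on $(0,1)$. Lemma A.1 therefore yields
$$t^2\|(\Psi_kf)''\|_{(0,\ell)}\lesssim t^2k^2\|g\|\lesssim\mathcal K.\tag{A.6}$$

**Step 2: the left end.** For $e:=\Psi_kv-u$, the trace inequality on $(0,t)$ and (A.6) give
$$|e(0)|+t|e'(0)|\lesssim t^{-1/2}\big(\|e\|_{(0,t)}+t^2\|e''\|_{(0,t)}\big)\lesssim t^{-1/2}\mathcal K.$$
Subtract from $\Psi_kv$ the lifting of these data from Proposition 2.2(c). The result $f$ is close, has $f(0)=f'(0)=0$, and satisfies $t^2\|f''\|_{(0,\ell)}\lesssim\mathcal K$.

**Step 3: the right end.** Let $\widetilde\Psi_r$ be the mirror image of $\Psi_r$ under $x\mapsto1-x$, and put $\widetilde f:=\widetilde\Psi_kf$. By Step 1, $\widetilde f$ is close and $t^2\|\widetilde f''\|_{(1-\ell,1)}\lesssim\mathcal K$. By the mirror image of (A.5), $\widetilde f(0)=\widetilde f'(0)=0$ and $\widetilde f''=\widetilde\Psi_{k-2}f''$.

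The mirrored operators are of Volterra type: their values on $(0,\ell)$ depend only on data in $(0,\ell)$. Thus $\|\widetilde f''\|_{(0,\ell)}\le5\|f''\|_{(0,\ell)}$. The middle interval is covered by (A.4). Removing the data at $1$ as in Step 2 gives $w$. ∎

The hypothesis of the next lemma is known as $K$-closedness; see [11] for the theory of such subcouples. We include a proof of the form needed here.

**Lemma A.4.** *Let $\mathcal X$ be a separable Hilbert space with norm $\|\cdot\|_1$, and let $\|\cdot\|_0$ be a weaker inner-product norm. Let $W\subset\mathcal X$ be finite-dimensional. Suppose that for all $v\in W$, $u\in\mathcal X$ and $\tau>0$ there is $w\in W$ with*
$$\|v-w\|_0+\tau\|w\|_1\le C_*(\|v-u\|_0+\tau\|u\|_1).$$
*Then there is a projection onto $W$ of norm at most $1+19C_*$ in both norms.*

*Proof.* We may assume $\dim\mathcal X<\infty$. The general case follows by exhausting $\mathcal X$ with finite-dimensional subspaces and passing to a diagonal subsequence.

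Let $Y$ be the $0$-orthogonal complement of $W$, let $P_1$ be the $1$-orthogonal projection onto $W$, and put $\Gamma:=P_1|_Y$. Equip $Y$ with the norms $\|y\|_0$ and $|y|_1:=\|y-\Gamma y\|_1$.

Simultaneous diagonalization gives decompositions $W=\bigoplus_iW_i$ and $Y=\bigoplus_jY_j$, orthogonal in both inner products. We group the eigenvectors so that the ratio of the $1$-norm to the $0$-norm lies in $[2^i,2^{i+1})$ on $W_i$ and in $[2^j,2^{j+1})$ on $Y_j$. Write $\Gamma=(\Gamma_{ij})$ as a block matrix.

The hypothesis with $v=\Gamma y$, $u=\Gamma y-y$ and $\tau=2^{-n}$ provides $w\in W$ with
$$\|\Gamma y-w\|_0+2^{-n}\|w\|_1\le C_*(\|y\|_0+2^{-n}|y|_1).$$
It follows that the submatrix $i\ge n\ge j$ has $0$-norm at most $3C_*$, and that the submatrix $i\le n\le j$ has $1$-norm at most $4C_*$.

By Arveson's distance formula [1], a triangular part of a finite block matrix can be completed to a matrix whose norm is the maximum of the norms of the rectangular submatrices contained in that part. We obtain $\Gamma_0$ and $\Gamma_1$ such that

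- $\Gamma_0$ agrees with $\Gamma$ for $i\ge j$ and has $0$-norm at most $3C_*$;
- $\Gamma_1$ agrees with $\Gamma$ for $i\le j$ and has $1$-norm at most $4C_*$.

Let $\Gamma_1^-$ be the part $i\ge j$ of $\Gamma_1$, and $\Gamma_0^+$ the part $i<j$ of $\Gamma_0$. The diagonal $i-j=n\ge0$ of $\Gamma_1$ has $0$-norm at most $2^{1-n}\cdot4C_*$. So $\Gamma_1^-$ has $0$-norm at most $16C_*$. In the same way, $\Gamma_0^+$ has $1$-norm at most $6C_*$. By construction,
$$\Gamma=(\Gamma_0-\Gamma_1^-)+(\Gamma_1-\Gamma_0^+).$$
For $u=w+y$ with $w\in W$ and $y\in Y$, define
$$\Pi u:=w+(\Gamma_0-\Gamma_1^-)y=P_1u-(\Gamma_1-\Gamma_0^+)y.$$
The first expression gives the bound in the $0$-norm. The second gives the bound in the $1$-norm, because $|y|_1=\|u-P_1u\|_1\le\|u\|_1$. ∎

*Proof of Proposition 2.2(d).* We return to $(0,1)$ with several blocks. We verify the hypothesis of Lemma A.4 for $\mathcal X=H_0^2$, $W=S_k\cap H_0^2$, the norms $\|u\|$ and $\|u''\|$, and $\tau=t^2$. Put $\mathcal K_I:=\|u-v\|_I+t^2\|u''\|_I$.

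On blocks with $t\Lambda_I\ge1$, take $w$ from Lemma A.3.

On the other blocks, apply Lemma A.3 with the parameter $1/\Lambda_I$, and apply Proposition 2.2(b) to the difference of $v$ and the resulting spline. This gives
$$\|v''\|_I\lesssim\Lambda_I^2\|u-v\|_I+\|u''\|_I\le t^{-2}\mathcal K_I.$$
On these blocks take $w=v$.

If a block $I$ of the second kind meets one of the first kind, then $t\simeq1/\Lambda_I$. At the common endpoint, add on $I$ the lifting of the value and slope of $u-v$ from Proposition 2.2(c), with parameter $1/\Lambda_I$. By the trace inequality, this lifting $E$ satisfies $\|E\|_I+t^2\|E''\|_I\lesssim\mathcal K_I$.

The resulting $w$ belongs to $W$. Summing squares over the blocks proves the hypothesis with $C_*\lesssim1$. The projection of Lemma A.4 extends to $L^2$ by density. It is bounded on $H_0^1=[L^2,H_0^2]_{1/2}$ by interpolation [12, Ch. 1, Thm. 11.6]. ∎
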